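\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Do}{\mathring{\mathbb{D}}}
\newcommand{\oo}[1]{\mathring{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}

\title[The relative trace theorem]{A short proof of the relative trace theorem for rigid Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

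\begin{abstract}
We give a short proof of Mal\v{c}i\'c's theorem that Beyer's trace map, and with it Serre duality, is compatible with finite \'etale morphisms of smooth rigid Stein spaces. A finite projection to a polydisc that computes the trace on the target pulls back to one that computes it on the source. The theorem then reduces to the transitivity of the trace of finite projective algebras. We also prove directly, using only forms with simple poles, that Beyer's trace does not depend on the projection.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Serre duality on a smooth $d$-dimensional rigid Stein space $X$ over a non-archimedean field $K$ goes back to Chiarellotto \cite{Chi90}. In Beyer's treatment \cite{Bey97a,Bey97b}, the trace map
\[
t_X\colon H^d_c(X,\omega_X)\to K
\]
is given by a formula. One maps a large open subset of $X$ finitely onto the open unit polydisc, pushes forms down by the field trace, and takes a Laurent coefficient.

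A finite \'etale morphism $\alpha\colon X\to Y$ has a trace of its own, the relative trace map $t_\alpha\colon\alpha_*\omega_X\to\omega_Y$. Over an affinoid $\Sp A\subseteq Y$ with preimage $\Sp B$, it sends $b\cdot\alpha^*\eta$ to $\Tr_{B/A}(b)\cdot\eta$. The purpose of this note is to give a simpler proof of the following result of Mal\v{c}i\'c \cite[Theorem 1]{Mal23}, which Schneider and Venjakob apply to Lubin--Tate reciprocity laws \cite[\S4.2]{SV23}.

\begin{mainthm}[Theorem \ref{thm:trace}, Corollary \ref{cor:duality}]\label{thm:intro}
Suppose that $X$ and $Y$ are smooth connected Stein spaces of dimension $d$ over $K$ and that $\alpha\colon X\to Y$ is finite \'etale. For every coherent sheaf $\mc G$ on $Y$ and every $i\ge0$, the squares
\[
\begin{tikzcd}[column sep=large]
{H^d_c(Y,\alpha_*\omega_X)} \arrow[r,"{H^d_c(t_\alpha)}"] \arrow[d,"\cong"'] & {H^d_c(Y,\omega_Y)} \arrow[d,"t_Y"]\\
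{H^d_c(X,\omega_X)} \arrow[r,"t_X"'] & K
\end{tikzcd}
\]
and
\[
\begin{tikzcd}
{H^{d-i}_c(X,\alpha^*\mc G)^\vee} \arrow[r,"\sim"] \arrow[d] & {\Ext^i_X(\alpha^*\mc G,\omega_X)} \arrow[d]\\
{H^{d-i}_c(Y,\mc G)^\vee} \arrow[r,"\sim"] & {\Ext^i_Y(\mc G,\omega_Y)}
\end{tikzcd}
\]
commute. In the second square the rows are Serre duality, the left arrow is dual to the map induced by the unit $u\colon\mc G\to\alpha_*\alpha^*\mc G$, and the right arrow is $e\mapsto t_\alpha\circ\alpha_*(e)\circ u$.
\end{mainthm}

The proof can be summarized in two sentences. If a finite projection $\pi$ computes $t_Y$ on a large open subset, then $\pi\circ\alpha$ computes $t_X$ on its full preimage. The two resulting formulas are equal, because traces of algebras are transitive. The details, including the statement about $\Ext$, fill about one page (Section \ref{sec:proof}).

The closest earlier work is the original proof in \cite[\S3]{Mal23}. The composite projection and the transitivity identity \eqref{eq:transitive} below already occur there \cite[Lemmas 3.3 and 3.5]{Mal23}, but they are applied to algebraic local cohomology. That proof constructs maps between local cohomology groups, describes them by Koszul limits over completed local rings, compares them with local residues and with compactly supported cohomology, and ends with a density argument. Our observation is that all these steps can be omitted: the identity can be inserted directly into the formula that defines the trace. Abe and Lazda \cite{AL20} take another route. Following van der Put \cite{vdP92}, they use closed embeddings to construct traces that are compatible with composition. Deducing Theorem \ref{thm:intro} from their work would require their theory of proper pushforwards and a comparison of their traces with $t_X$, $t_Y$ and $t_\alpha$.

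Section \ref{sec:proof} uses just one property of $t_X$, namely that the formula defining it does not depend on the choices made (Proposition \ref{prop:charts}). This is due to Beyer and is also used in \cite{Mal23}. However, Beyer's treatment involves a lemma on formal fibers whose proof had a gap, which \cite[\S1]{Mal23} closes by extending a connectedness theorem of Bosch. So that our argument depends on neither, we prove the proposition directly in Section \ref{sec:indep}. The strategy there, testing on classes supported at points, is Beyer's, and has its algebraic model in the residue theorem (see \cite{Lip84}). Beyer uses poles of all orders along one possibly ramified fiber. We use simple poles along varying unramified fibers, so that a geometric series replaces the theory of local residues, and connectedness plays no role. A reader who accepts that $t_X$ is well defined can stop after Section \ref{sec:proof}. The base change theorem \cite[Theorem 2]{Mal23} is a separate result and is not discussed here.

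\subsection*{Notation and conventions}
As in \cite{Mal23}, the field $K$ is perfect and complete for a nontrivial non-archimedean absolute value. Rigid spaces are those of \cite{BGR84} and are separated. We put $T=K\langle\xi_1,\dots,\xi_d\rangle$ and $\D^d=\Sp T$, and $\Do^d\subseteq\D^d$ is the open unit polydisc. On a smooth space $X$ of pure dimension $d$, the sheaf of $d$-forms is $\omega_X$, and $\Omega^d_R$ denotes its sections over an affinoid open $\Sp R$. For a $d$-tuple of functions $f=(f_1,\dots,f_d)$ we abbreviate
\[
df=df_1\wedge\dots\wedge df_d .
\]
The residue field at a point $x$ is $k(x)$, and $(-)^\vee$ is the continuous dual. The trace $\Tr_{B/A}$ of a finite projective $A$-algebra $B$ commutes with base change and is transitive in towers. Numbered references to Beyer's work follow \cite[\S2]{Mal23}.

\section{Review of Beyer's construction}\label{sec:review}

In this section we recall the definition of $t_X$ and the maps that enter into it. Let $X$ be a smooth Stein space of pure dimension $d$.

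\subsection{Compactly supported cohomology}\label{subsec:supports}
We refer to \cite[\S1]{Bey97a} and \cite[\S1]{vdP92} for the following formalism. If $C\subseteq X$ is a finite union of affinoid opens, $\Gamma_C(X,-)$ denotes the sections that vanish on $X\setminus C$, and $\Gamma_c$ is the union of the $\Gamma_C$. For a coherent sheaf $\mc F$ with a resolution $\mc I^\bullet$ by injective $\mc O_X$-modules, $H^j_c(X,\mc F)$ is the cohomology of $\Gamma_c(X,\mc I^\bullet)$. We need two operations.

\emph{Extension by zero.} If $W\subseteq X$ is a Stein admissible open and $C\subseteq W$, then $\Gamma_C(W,\mc I^\bullet)=\Gamma_C(X,\mc I^\bullet)$ by excision. This gives a map
\[
\iota\colon H^j_c(W,\mc F)\to H^j_c(X,\mc F),
\]
whose image contains every class that is supported in some $C\subseteq W$.

\emph{Finite pushforward.} Let $\varphi\colon X\to Y$ be finite and flat. Then $\varphi_*\mc I^\bullet$ is an injective resolution of $\varphi_*\mc F$, since $\varphi^*$ is exact and $R^q\varphi_*\mc F=0$ for $q>0$. The sets $\varphi^{-1}(C)$ are cofinal among the supports in $X$, so $\Gamma_c(X,\mc I^\bullet)=\Gamma_c(Y,\varphi_*\mc I^\bullet)$. We use this to identify
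\begin{equation}\label{eq:finite}
H^j_c(X,\mc F)=H^j_c(Y,\varphi_*\mc F).
\end{equation}

Already on the level of sections, both operations are natural in the sheaf, are compatible with composition, and commute with each other.

\subsection{The residue on the open polydisc}\label{subsec:disc}
Let $\varepsilon<1$ lie in $|\overline K^\times|$. The $d$ sets $\{|\xi_i|>\varepsilon\}$ cover the complement in $\Do^d$ of the closed polydisc of radius $\varepsilon$. Their intersection is the polyannulus
\[
A_\varepsilon=\{\varepsilon<|\xi_i|<1\text{ for all }i\}.
\]
A function $g$ on $A_\varepsilon$ is thus a \v{C}ech $(d-1)$-cocycle on that complement, and the boundary map sends it to a class $[g]\in H^d_c(\Do^d,\mc O)$. Every class arises in this way for some $\varepsilon$, and $[g]$ depends only on those terms of the Laurent series of $g$ in which all exponents are negative \cite[Corollary 1.2.5]{Bey97a}. The map
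\[
\res\colon H^d_c(\Do^d,\omega_{\D^d})\to K
\]
sends $[g]\,d\xi$ to the coefficient of $(\xi_1\cdots\xi_d)^{-1}$ in $g$. (Another sign convention for the boundary map would change all traces in dimension $d$ by the same sign, which does not affect Theorem \ref{thm:intro}.)

The groups $H^j_c$ carry natural locally convex topologies, which come from the Fr\'echet topologies on \v{C}ech cochains (\cite[\S1.3]{Bey97a}, \cite[1.6]{vdP92}). The map $g\mapsto[g]$ on $\mc O(A_\varepsilon)$, the maps $\res$ and $\iota$, and the maps induced by morphisms of coherent sheaves are continuous, and \eqref{eq:finite} is a topological isomorphism.

\subsection{Charts and the trace map}

\begin{definition}
A \emph{chart} of $X$ is a pair $(Z,\pi)$, where $Z=\Sp R\subseteq X$ is an affinoid open and $\pi=(\pi_1,\dots,\pi_d)\colon Z\to\D^d$ is a finite morphism such that $d\pi$ does not vanish identically on any connected component of $Z$. We put $\oo Z=\pi^{-1}(\Do^d)$, which is a Stein space.
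\end{definition}

For connected $Z$, the condition says that $\pi$ is finite, surjective and separable, as Beyer requires. We allow $Z$ to be disconnected so that charts can be pulled back.

Since $R$ is regular of pure dimension $d$, it is finite projective over $T$, and so is $\Omega^d_R$. After tensoring with the fraction field of $T$, the form $d\pi$ becomes a basis of $\Omega^d_R$ over $R$. In particular, $\Omega^d_R/R\,d\pi$ is a torsion $T$-module. The classical trace on forms \cite[p.~234]{Bey97a}, summed over the components of $Z$, is the $T$-linear map\footnote{The formula defines $\sigma_\pi$ generically. It carries $\Omega^d_R$ into $\Omega^d_T$ because the Jacobian ideal of the finite flat local complete intersection $T\to R$ equals its different \cite[Tag 0BWG]{Sta}.}
\begin{equation}\label{eq:sigma}
\sigma_\pi\colon\Omega^d_R\to\Omega^d_T,\qquad \sigma_\pi(g\,d\pi)=\Tr_{R/T}(g)\,d\xi\quad(g\in R).
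\end{equation}
We regard it as a morphism $\pi_*\omega_Z\to\omega_{\D^d}$ and define
\begin{equation}\label{eq:tpi}
t_\pi\colon H^d_c(\oo Z,\omega_X)=H^d_c(\Do^d,\pi_*\omega_Z)
\xrightarrow{H^d_c(\sigma_\pi)}H^d_c(\Do^d,\omega_{\D^d})\xrightarrow{\res}K .
\end{equation}

\begin{definition}[Beyer's trace map]\label{def:trace}
Choose an admissible covering $W_1\subseteq W_2\subseteq\cdots$ of $X$ and charts $(Z_n,\pi^{(n)})$ such that $W_n$ is a union of connected components of $\oo Z_n$. Then $t_X$ is the linear form on $H^d_c(X,\omega_X)=\varinjlim_n H^d_c(W_n,\omega_X)$ that is given on the $n$-th term by $t_{\pi^{(n)}}\circ\iota$.
\end{definition}

This is \cite[Definition 4.2.4]{Bey97a}, extended to Stein spaces as in \cite[\S2.2]{Mal23}. The $W_n$ are the special affinoid wide-open spaces of those papers. By admissibility, every finite union of affinoid opens of $X$ lies in some $W_n$, hence in some $\oo Z_n$.

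\begin{proposition}[Beyer]\label{prop:charts}
The form $t_X$ is well defined, and $t_X\circ\iota=t_\pi$ on $H^d_c(\oo Z,\omega_X)$ for every chart $(Z,\pi)$ of $X$.
\end{proposition}

This is \cite[Corollaries 4.2.11 and 4.2.12]{Bey97a}, applied to each connected component of $Z$. We give an independent proof in Section \ref{sec:indep}.

\section{Proof of the relative trace theorem}\label{sec:proof}

Throughout this section, $\alpha\colon X\to Y$ is as in Theorem \ref{thm:intro}.

\subsection{Compatibility of the trace maps}
Let $\Sp A\subseteq Y$ be an affinoid open with preimage $\Sp B$. As $\alpha$ is finite \'etale, $B$ is finite projective over $A$ and $\Omega^d_B=B\otimes_A\Omega^d_A$. The relative trace map $t_\alpha$ is given on $\Sp A$ by $\Tr_{B/A}\otimes\,\mathrm{id}$.

\begin{theorem}\label{thm:trace}
We have $t_Y\circ H^d_c(t_\alpha)=t_X$ on $H^d_c(Y,\alpha_*\omega_X)=H^d_c(X,\omega_X)$.
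\end{theorem}

\begin{proof}
Let $c\in H^d_c(Y,\alpha_*\omega_X)$. Among the charts that define $t_Y$, choose one, say $(V=\Sp A,\pi)$, such that $c$ is supported in $\oo V$. Put $U=\alpha^{-1}(V)=\Sp B$ and $\rho=\pi\circ\alpha$. Then $\rho$ is finite and $d\rho=1\otimes d\pi$, so $(U,\rho)$ is a chart of $X$, with $\oo U=\alpha^{-1}(\oo V)$. We can write $c=\iota(c_0)$ with
\[
c_0\in H^d_c(\oo V,\alpha_*\omega_X)=H^d_c(\oo U,\omega_X)=H^d_c(\Do^d,\rho_*\omega_U).
\]
For $b\in B$, formula \eqref{eq:sigma} gives
\[
\sigma_\pi\bigl(t_\alpha(b\,d\rho)\bigr)
=\Tr_{A/T}\bigl(\Tr_{B/A}(b)\bigr)\,d\xi
=\Tr_{B/T}(b)\,d\xi
=\sigma_\rho(b\,d\rho).
\]
The $T$-module $\Omega^d_B/B\,d\rho$ is torsion and $\Omega^d_T$ is torsion-free. Hence
\begin{equation}\label{eq:transitive}
\sigma_\pi\circ\pi_*(t_\alpha)=\sigma_\rho\colon\ \rho_*\omega_U\to\omega_{\D^d}.
\end{equation}
By Proposition \ref{prop:charts}, we may compute $t_Y$ in the chart $(V,\pi)$ and $t_X$ in the chart $(U,\rho)$. Therefore
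\[
t_Y\bigl(H^d_c(t_\alpha)\,c\bigr)
=\res\bigl(H^d_c(\sigma_\pi\circ\pi_*(t_\alpha))\,c_0\bigr)
=\res\bigl(H^d_c(\sigma_\rho)\,c_0\bigr)
=t_X(c).\qedhere
\]
\end{proof}

\subsection{The consequence for Serre duality}
Write $e\cdot c$ for the Yoneda action of an $\Ext$ class $e$ on a compactly supported class $c$. Serre duality \cite[Satz 7.1]{Bey97b} states that, for coherent $\mc F$, the map
\[
\Ext^i_X(\mc F,\omega_X)\to H^{d-i}_c(X,\mc F)^\vee,\qquad e\mapsto\bigl(c\mapsto t_X(e\cdot c)\bigr),
\]
is an isomorphism. The rows of the second square in Theorem \ref{thm:intro} are the inverses of such maps. We need the duality theorem only to write these rows down.

\begin{corollary}\label{cor:duality}
The second square in Theorem \ref{thm:intro} commutes.
\end{corollary}

\begin{proof}
Let $e\in\Ext^i_X(\alpha^*\mc G,\omega_X)$ and $c\in H^{d-i}_c(Y,\mc G)$, and put
\[
c'=u\cdot c\in H^{d-i}_c(Y,\alpha_*\alpha^*\mc G)=H^{d-i}_c(X,\alpha^*\mc G).
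\]
Represent $e$ by a map $\mc I^\bullet\to\mc J^\bullet[i]$ between injective resolutions of $\alpha^*\mc G$ and $\omega_X$. Its pushforward represents $\alpha_*(e)$. Since $\Gamma_c(Y,\alpha_*(-))=\Gamma_c(X,-)$, we have $\alpha_*(e)\cdot c'=e\cdot c'$ under \eqref{eq:finite}. Theorem \ref{thm:trace} now gives
\[
t_Y\bigl((t_\alpha\circ\alpha_*(e)\circ u)\cdot c\bigr)
=t_Y\bigl(H^d_c(t_\alpha)(e\cdot c')\bigr)=t_X(e\cdot c'),
\]
which is the assertion.
\end{proof}

\section{Independence of the chart}\label{sec:indep}

In this section we reprove Proposition \ref{prop:charts}, starting from formula \eqref{eq:tpi}. If $d=0$, then $t_\pi=\Tr_{R/K}$ and the proposition is clear, so let $d\ge1$.

\subsection{Classes with simple poles}
For a finite set $F\subseteq X$, let $H^j_F$ be the derived functors of the sections that vanish outside $F$. By excision, $H^d_F(X,\mc F)=\bigoplus_{x\in F}H^d_x(X,\mc F)$, and this group can be computed on any admissible open containing $F$. It maps to $H^d_c(W,\mc F)$ for every Stein open $W\supseteq F$, compatibly with $\iota$. We use the same symbol for a class and its images.

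Let $f$ be a $d$-tuple of functions on an admissible open $W$ with finite common zero set $F$, and let $s\in\mc F(W)$. Then $s/(f_1\cdots f_d)$ is an alternating \v{C}ech $(d-1)$-cocycle for the covering of $W\setminus F$ by the sets $\{f_i\ne0\}$. We denote its boundary by
\[
[s/f]=\sum_{x\in F}[s/f]_x\in H^d_F(W,\mc F).
\]
The component $[s/f]_x$ depends only on the germs of $s$ and $f$ at $x$. It vanishes if $s\in(f_1,\dots,f_d)\mc F_x$, because a cocycle with one $f_i$ missing from its denominator is a coboundary (or, for $d=1$, extends over $x$). The construction is natural in $\mc F$. It is also compatible with \eqref{eq:finite}, since the \v{C}ech complex of $\varphi_*\mc F$ for $f$ is that of $\mc F$ for $f\circ\varphi$.

If $f$ vanishes at $x$ and $df(x)\neq0$, then the $f_i$ are linearly independent in the $d$-dimensional space $\mathfrak m_x/\mathfrak m_x^2$, so they generate the maximal ideal $\mathfrak m_x\subseteq\mc O_{X,x}$.

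\begin{lemma}\label{lem:point}
Let $x\in X$ and $\lambda\in k(x)$. Choose generators $f=(f_1,\dots,f_d)$ of $\mathfrak m_x$ and a germ $g$ with $g(x)=\lambda$. Then
\[
\delta_x(\lambda):=[g\,df/f]_x\in H^d_x(X,\omega_X)
\]
is independent of $f$ and $g$.
\end{lemma}

\begin{proof}
The class $[\eta/f]_x$ depends only on the form $\eta$ modulo $\mathfrak m_x$, which settles the dependence on $g$. Any other system of generators is $f'=Mf$ with $M\in\GL_d(\mc O_{X,x})$, and $df'\equiv\det(M)\,df$ modulo $\mathfrak m_x$. So we need
\[
[\det(M)\,\eta/f']_x=[\eta/f]_x .
\]
This is a case of the classical transformation law (cf.\ \cite[\S7]{Lip84}), which can be checked as follows. Over a local ring, $\GL_d$ is generated by diagonal and elementary matrices. For diagonal $M$ the two cocycles are equal. For elementary $M$, we reorder so that $M$ replaces $f_1$ by $f_1'=f_1+af_2$. The identity
\[
\frac1{f_1'f_2}-\frac1{f_1f_2}+\frac a{f_1f_1'}=0,
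\]
multiplied by $\eta/(f_3\cdots f_d)$, shows that both cocycles are restrictions of a single cocycle for the covering given by $f_1,f_1',f_2,\dots,f_d$.
\end{proof}

\begin{lemma}\label{lem:value}
Let $(Z=\Sp R,\pi)$ be a chart, and let $x\in\oo Z$ satisfy $d\pi(x)\ne0$. Then $t_\pi(\delta_x(\lambda))=\Tr_{k(x)/K}(\lambda)$ for all $\lambda\in k(x)$.
\end{lemma}

\begin{proof}
Let $P_i\in K[\xi_i]$ be the minimal polynomial of $\pi_i(x)$, and put $P=(P_1,\dots,P_d)$. The roots of $P_i$ have absolute value less than $1$, and they are simple because $K$ is perfect. On $A_\varepsilon$, for $\varepsilon$ close to $1$, we have
\[
\frac{P_i'}{P_i}=\sum_{P_i(a)=0}\ \sum_{n\ge0}a^n\xi_i^{-n-1}.
\]
Hence, for $h\in T$,
\begin{equation}\label{eq:newton}
\res[h\,dP/P]=\sum_{a\in\overline K^d,\ P(a)=0}h(a)=\Tr_{(T/(P))/K}(h).
\end{equation}

Put $f=P\circ\pi$. Its zero set in $Z$ is finite and lies in $\oo Z$. The form $df=\prod_iP_i'(\pi_i)\,d\pi$ does not vanish at $x$, so $f$ generates $\mathfrak m_x$. Thus $k(x)$ is one of the local factors of the Artinian ring $R/(f)$. Choose $g\in R$ with image $\lambda$ in this factor and $0$ in all the others. Then $[g\,df/f]=\delta_x(\lambda)$, and $\sigma_\pi(g\,df)=\Tr_{R/T}(g)\,dP$. By \eqref{eq:newton} and the transitivity of the trace,
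\[
t_\pi(\delta_x(\lambda))=\res[\Tr_{R/T}(g)\,dP/P]=\Tr_{(R/(f))/K}(g)=\Tr_{k(x)/K}(\lambda).\qedhere
\]
\end{proof}

\subsection{Moving the fiber}

\begin{lemma}\label{lem:compare}
If $(Z=\Sp R,\pi)$ and $(Z',\rho)$ are charts of $X$ with $Z\subseteq\oo Z'$, then $t_\rho\circ\iota=t_\pi$.
\end{lemma}

\begin{proof}
Consider the continuous linear form $\ell=t_\rho\circ\iota-t_\pi$ on $H^d_c(\oo Z,\omega_X)$. Neither $d\pi$ nor $d\rho$ vanishes identically on a component of $Z$. So there is a nonzero $h\in T$ which, acting through $\pi$, annihilates both $\Omega^d_R/R\,d\pi$ and $\Omega^d_R/R\,d\rho$. If $x\in\oo Z$ and $h(\pi(x))\neq0$, then Lemma \ref{lem:value} applies to both charts at $x$, and $\ell$ kills every $\delta_x(\lambda)$.

Fix $\eta\in\Omega^d_R$. Multiplication by $\eta$ induces a continuous map
\[
m_\eta\colon H^d_c(\Do^d,\mc O)\to H^d_c(\Do^d,\pi_*\omega_Z)=H^d_c(\oo Z,\omega_X).
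\]
For $n\in\mathbb Z_{\ge0}^d$ put $e_n=[\xi_1^{-n_1-1}\cdots\xi_d^{-n_d-1}]$. Let $a\in K^d$ with all $|a_i|<1$. Expanding $\prod_i(\xi_i-a_i)^{-1}$ in a geometric series on $A_\varepsilon$, for $\varepsilon$ close to $1$, gives a convergent series
\[
\Phi(a):=\ell\bigl([\eta/(\pi-a)]\bigr)=\sum_n\ell(m_\eta e_n)\,a^n .
\]
If $h(a)\ne0$, then $d\pi$ generates $\omega_X$ at every point of the fiber over $a$. In that case
\[
[\eta/(\pi-a)]=\sum_{\pi(x)=a}\delta_x\Bigl(\frac{\eta}{d\pi}(x)\Bigr),
\]
and so $\Phi(a)=0$. The convergent power series $h\Phi$ therefore vanishes at all $K$-points near the origin. As $K$ is nontrivially valued, $h\Phi$ is the zero series, and hence so is $\Phi$.

The $e_n$ span a dense subspace of $H^d_c(\Do^d,\mc O)$ by \S\ref{subsec:disc}, so $\ell\circ m_\eta=0$. Finally, $\Omega^d_R$ is a direct summand of a finite free $T$-module, so the images of the maps $m_\eta$ span $H^d_c(\oo Z,\omega_X)$. Thus $\ell=0$.
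\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charts}]
Let $(Z,\pi)$ be any chart. In the notation of Definition \ref{def:trace}, we have $Z\subseteq W_N\subseteq\oo Z_N$ for all large $N$. For these $N$, Lemma \ref{lem:compare} gives $t_\pi=t_{\pi^{(N)}}\circ\iota$. Applied to the charts $Z_n$ and $Z_{n+1}$ with a common $N$, this shows that the forms in Definition \ref{def:trace} are compatible. Applied to an arbitrary chart, it then reads $t_\pi=t_X\circ\iota$.
\end{proof}

\begin{remark}
The existence of the data in Definition \ref{def:trace} needs no connectedness theorem either. Exhaust $X$ by affinoids $Z_0\Subset Z_1\Subset\cdots$, and choose affinoid generators of $\mc O(Z_n)$ that have absolute value less than $1$ on $Z_{n-1}$. The usual proof of Noether normalization \cite[\S6.1.2]{BGR84} gives a finite map $\pi\colon Z_n\to\D^d$ whose coordinates are integer polynomials without constant term in these generators. Hence $Z_{n-1}\subseteq\pi^{-1}(\Do^d)$. Choose a $d$-tuple $g$ on $Z_n$ with $dg$ nonzero on every component. The form $d(\pi+cg)$ is a polynomial in $c$ with leading coefficient $dg$, so it is nonzero on every component for all but finitely many $c\in K$. For small $c$, the map $\pi+cg$ has the same reduction as $\pi$. It is therefore finite \cite[6.3.5/Theorem 1]{BGR84} and gives the same preimage of $\Do^d$. We obtain a chart with $Z_{n-1}\subseteq\oo Z_n$, and can take $W_n=\oo Z_n$.
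\end{remark}

\end{document}
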